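\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\X{{\mathcal X}}
\def\F{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\one{{\mathbf 1}}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\sd{\mathbin{\triangle}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The loss network of Peierls contours.\\
Ergodicity up to the Peierls temperature\\ and entropy decay beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Fern\'andez, Ferrari and Garcia constructed the loss network of Peierls contours on $\Z^d$ whenever the Peierls sum $\la_\be$ is finite, and proved its exponential ergodicity when that sum is small. We remove the smallness assumption in every dimension $d\ge2$. Let $\be_P$ be the inverse temperature below which $\la_\be$ diverges. We prove that: (i) if $\la_\be<\infty$, the network converges exponentially fast to a unique invariant measure, uniformly in the volume and the initial configuration; (ii) if $\be<\be_P$, the infinite network cannot be started from the empty configuration, so the threshold in (i) is optimal; and (iii) the finite networks nevertheless satisfy a volume-independent modified logarithmic Sobolev inequality for all $\be>\be_1$, where $\be_1<\be_P$. Exponential clustering and the central limit theorem hold in this larger range as well.

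\section{Introduction}

The low-temperature Ising model can be described as a gas of contours that exclude each other. Fern\'andez, Ferrari and Garcia (1998) studied this gas through a loss network: a contour $\ga$ tries to appear at rate $e^{-\be|\ga|}$, succeeds if it is compatible with those present, and disappears at rate one. They constructed the network on $\Z^d$ under the condition
\begin{equation}\label{lambda}
\la_\be=\sum_{\ga\ni x}|\ga|\,e^{-\be|\ga|}<\infty ,
\end{equation}
where $x$ is any fixed plaquette. Under the stronger condition $(d-1)\la_\be<1$ they obtained uniqueness, exponential convergence, clustering and a central limit theorem. Fern\'andez, Ferrari and Garcia (2001) gave full proofs under the refined condition
\begin{equation}\label{alpha}
\alpha(\be)=\sup_\ga\frac1{|\ga|}\sum_{\theta\not\sim\ga}|\theta|\,e^{-\be|\theta|}<1 ,
\end{equation}
where $\not\sim$ denotes incompatibility. To our knowledge this is the largest range in which exponential ergodicity of this network has been established.

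Conditions of the same kind govern the polymer dynamics of Chen et al.\ (2019) and the clique dynamics of Friedrich et al.\ (2020). Applied to contours, they force the total weight of the contours through a plaquette to be bounded. For point processes in the continuum, the spectral gap of birth-and-death dynamics is known well beyond the analogue of \eqref{alpha} [Kondratiev, Kuna and Ohlerich (2013), G\"obel et al.\ (2026)], again for integrable interactions.

In this paper we replace the branching-process estimates behind \eqref{alpha} by entropy estimates. The outcome is the following.

\begin{enumerate}
\item The existence condition \eqref{lambda} alone implies uniqueness, exponential convergence, clustering and the central limit theorem. In terms of \eqref{alpha}, the hypothesis $\alpha<1$ becomes $\alpha<\infty$.

\item The threshold cannot be lowered. Below the value $\be_P$ at which \eqref{lambda} breaks down, no process with the prescribed generator starts from the empty configuration.

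\item In finite volume $\be_P$ is not a barrier. On an interval of temperatures where the sum of the weights diverges exponentially, the network still has a uniform spectral gap and mixes in time logarithmic in the volume.

\item The method has limits. It uses correlation inequalities, so it does not apply to abstract polymer models. It does not locate the temperature at which the uniform gap disappears. We also do not prove that $\alpha(\be_P)>1$. The range in item 3 is strictly larger than \eqref{alpha} in any case.
\end{enumerate}

Several ingredients are borrowed. The recursion over scales and the two-block entropy estimate are those of Cesi (2001) and Dai Pra, Paganoni and Posta (2002). Our entropy inequality has the form that Wu (2000) found for Poisson processes. Passing from such an inequality to uniform convergence by bounding the speed of propagation is classical [Stroock and Zegarlinski (1992)]. Our counting argument follows the pattern theorems of Kesten (1963) and Madras (1999). Taggi (2018) used Kesten's theorem to show that small loops keep the loops of the $O(n)$ model short beyond the inverse connective constant, and our tail bound \eqref{tail} is the analogue for contours. The static mixing properties then come from a standard FKG argument; for spin observables, exponential clustering is known at all noncritical temperatures [Duminil-Copin, Goswami and Raoufi (2020)]. The new steps are the entropy estimate for long contours (Lemma \ref{long}), its dynamical counterpart (Lemma \ref{dyn}), the surgery on closed surfaces (Section \ref{S6}) and the nonexistence proof.

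\section{The model and the results}

\subsection{Contours}

Let $d\ge2$. We place the spins on $\Z^d$ and identify each plaquette with the edge of $\Z^d$ that crosses it. The $(d-2)$-dimensional faces then correspond to the unit squares of $\Z^d$. Two edges are \emph{adjacent} if they are sides of a common square, and $\dist$ is the associated graph distance on edges. For a set $W$ of edges, $\overline W$ consists of the edges at distance at most one from $W$.

A set of edges is \emph{closed} if it contains an even number of sides of each square. The finite closed sets are the edge boundaries $\partial T$ of finite sets $T\subset\Z^d$. A \emph{contour} is a finite, nonempty, connected closed set. Its weight is $w(\ga)=e^{-\be|\ga|}$, with $\be>0$. The contour $\partial v$ formed by the $2d$ edges at a site $v$ is called a \emph{cube}. Two contours are \emph{incompatible}, $\theta\not\sim\ga$, if $\theta\cap\overline\ga\neq\emptyset$.

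For an arbitrary set $\Lambda$ of edges, $\X(\Lambda)$ is the set of families $\eta$ of pairwise compatible contours contained in $\Lambda$. We write $\eta(\ga)\in\{0,1\}$ for the occupation variables and $\eta\pm\ga$ for the addition or removal of a contour. We also regard $\eta$ as a set of edges. For finite $\Lambda$,
\[
\mu^\Lambda(\eta)=\frac1{Z(\Lambda)}\prod_{\ga:\,\eta(\ga)=1}w(\ga).
\]
A function has \emph{support} in a set of edges $\Upsilon$ if it is measurable with respect to $\F_\Upsilon=\sigma(\eta(\ga):\ga\cap\Upsilon\ne\emptyset)$. We often use the following Markov property: given that $\zeta$ is the family of contours meeting $\Upsilon$, the other contours have law $\mu^{\Lambda\setminus(\Upsilon\cup\overline\zeta)}$.

\subsection{The network}

Let $O_\ga=\{\eta:\ga\cap\overline\eta=\emptyset\}$ be the event that $\ga$ can be added. The loss network in $\Lambda$ has generator
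\[
A^\Lambda f(\eta)=\sum_{\ga\subset\Lambda}w(\ga)\one_{O_\ga}(\eta)\,[f(\eta+\ga)-f(\eta)]+\sum_{\ga\subset\Lambda}\eta(\ga)\,[f(\eta-\ga)-f(\eta)]
\]
and semigroup $S^\Lambda(t)$. For finite $\Lambda$ it is reversible with respect to $\mu^\Lambda$. For infinite $\Lambda$ it is defined, under \eqref{lambda}, by the graphical construction recalled in Section \ref{S5}. We drop $\Lambda$ from the notation when it is the set of all edges.

\subsection{Results}

Let $\be_P=\inf\{\be:\la_\be<\infty\}\in(0,\infty)$. This is the exponential growth rate of the number of contours through an edge. For $a,b>0$ and positive $f$ put
\[
D(a|b)=a\log(a/b)-a+b,\qquad \Ent_\nu f=\nu\bigl[D(f\,|\,\nu f)\bigr].
\]
Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$ and $\be$ and may change from line to line. The labels {\bf R1}--{\bf R5} match those of Fern\'andez, Ferrari and Garcia (1998).

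\begin{theorem}
For each $d\ge2$ there is $\be_1<\be_P$ such that the following hold.

\smallskip\noindent
Suppose that $\la_\be<\infty$, and let $\Lambda$ be finite or infinite.
\begin{itemize}
\item[{\bf R1.}] The network in $\Lambda$ has a unique invariant measure. It is reversible and is the measure $\mu^\Lambda$ of {\bf R3}.
\item[{\bf R2.}] For bounded $f$ with support in $\Upsilon$ and $t\ge0$,
\[
\sup_{\xi\in\X(\Lambda)}\bigl|S^\Lambda(t)f(\xi)-\mu^\Lambda f\bigr|\le C\,\|f\|_\infty|\Upsilon|\,e^{-ct}.
\]
\end{itemize}
Suppose only that $\be>\be_1$.
\begin{itemize}
\item[{\bf R3.}] For infinite $\Lambda$, the measures of finite sets increasing to $\Lambda$ converge to a limit $\mu^\Lambda$. For all $\Lambda'\subset\Lambda$ and bounded $f$ with finite support $\Upsilon$,
\[
|\mu^\Lambda f-\mu^{\Lambda'}f|\le C\,\|f\|_\infty\sum_{x\in\Upsilon}e^{-c\dist(x,\Lambda\setminus\Lambda')}.
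\]
\item[{\bf R4.}] If moreover $g$ is bounded with support in a finite or infinite set $\Upsilon'$, then
\[
|\mu^\Lambda(fg)-\mu^\Lambda f\,\mu^\Lambda g|\le C\,\|f\|_\infty\|g\|_\infty\sum_{x\in\Upsilon}e^{-c\dist(x,\Upsilon')}.
\]
\item[{\bf R5.}] Let $f$ have finite support, with $\mu f=0$ and $\mu|f|^{2+\delta}<\infty$ for some $\delta>0$. Let $\tau_v$ denote translation by $v$. Then $\sigma^2=\sum_v\mu(f\,\tau_vf)$ converges absolutely. If $\sigma^2>0$, the law of $n^{-d/2}\sum_{v\in[1,n]^d}\tau_vf$ under $\mu$ converges to ${\rm Normal}(0,\sigma^2)$.
\item[{\bf E.}] For all finite $\Lambda$ and positive $f$,
\begin{equation}\label{E}
\Ent_{\mu^\Lambda}f\le C\sum_{\ga}\mu^\Lambda\bigl[\eta(\ga)\,D\bigl(f(\eta)\,\big|\,f(\eta-\ga)\bigr)\bigr].
\end{equation}
Consequently the spectral gap of $A^\Lambda$ is at least $c$, and
\begin{equation}\label{TV}
\sup_{\xi\in\X(\Lambda)}\|\delta_\xi S^\Lambda(t)-\mu^\Lambda\|_{\rm TV}\le C\,|\Lambda|^{1/2}e^{-ct}.
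\end{equation}
\end{itemize}
Suppose that $\be<\be_P$.
\begin{itemize}
\item[{\bf N.}] There is no c\`adl\`ag process on $\X$, with the product topology, such that $\eta_0=\emptyset$ and $f(\eta_t)-\int_0^tAf(\eta_s)\,ds$ is a martingale for each occupation variable $f=\eta(\ga)$.
\end{itemize}
\end{theorem}

Section \ref{S3} states a counting estimate and derives {\bf R3}--{\bf R5} from it. Section \ref{S4} proves {\bf E}, and Section \ref{S5} proves {\bf R1} and {\bf R2}. The counting estimate and {\bf N} rest on local modifications of contours and are proved in Section \ref{S6}.

\section{Confined contours. Space mixing}\label{S3}

\subsection{The counting estimate}

A site $v$ \emph{touches} $\ga$ if $\partial v\not\sim\ga$, that is, if some square with corner $v$ has a side in $\ga$. Let $B(\ga)$ be the set of these sites. The \emph{frontier} $F(\ga)$ consists of the sites outside $B(\ga)$ that have a nearest neighbour in $B(\ga)$. Fix a maximal subset $V(\ga)\subset F(\ga)$ whose sites are at mutual sup-distance at least $6$. The cubes $\partial v$, $v\in V(\ga)$, are compatible with $\ga$ and with each other.

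Given $\ep_0,\delta>0$, a contour $\ga\subset\Lambda$ is \emph{$\delta$-confined in $\Lambda$} if
\[
|V(\ga)|<\ep_0|\ga|\qquad\hbox{or}\qquad\#\{v\in V(\ga):\partial v\not\subset\Lambda\}\ge\delta\,|V(\ga)| .
\]

\begin{prop}\label{count}
One can choose $\ep_0=\ep_0(d)$ so that the following holds. For each $\delta>0$ there are $\kappa(\delta)>0$ and $C_\delta$ such that, for all $\Lambda$, $x$ and $k$, at most $C_\delta\,e^{(\be_P-\kappa(\delta))k}$ contours of size $k$ through $x$ are $\delta$-confined in $\Lambda$.
\end{prop}

We put $p_0=1/(1+e^{2d\be_P})$ and define
\[
\be_1=\max\{0,\ \be_P-\kappa(p_0/2)\}.
\]
Until the end of Section \ref{S4} we assume $\be>\be_1$, and $\Lambda$ is finite unless stated otherwise.

For $\ga\subset\Lambda$ we define an event $G_\ga\subset O_\ga$. If $\be>\be_P$, let $G_\ga=O_\ga$. If $\be\le\be_P$, let $G_\ga$ be the set of $\eta\in O_\ga$ such that $\ga$ is $(p_0/2)$-confined in $\Lambda\setminus\overline\eta$. Let $\HH_\ga$ be generated by all occupation variables except those of the cubes $\partial v$, $v\in V(\ga)$. Note that $O_\ga\in\HH_\ga$. There is $c_0>0$ such that
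\begin{align}
\sum_{\ga\ni x,\ |\ga|=k}w(\ga)\,\one_{G_\ga}(\eta)&\le Ce^{-c_0k}\qquad\hbox{for all }\eta,\ x,\ k,\label{G1}\\
\mu^\Lambda(O_\ga\setminus G_\ga\,|\,\HH_\ga)&\le e^{-c_0|\ga|}.\label{G2}
\end{align}
Both are clear for $\be>\be_P$. For $\be\le\be_P$, \eqref{G1} follows from Proposition \ref{count}. For \eqref{G2} we may assume $|V(\ga)|\ge\ep_0|\ga|$. Given $\HH_\ga$, each cube $\partial v$, $v\in V(\ga)$, is either forbidden, or present with probability at least $p_0$ independently of the others. A cube that is forbidden or present is not contained in $\Lambda\setminus\overline\eta$. Hoeffding's inequality now gives \eqref{G2}.

Since $\mu^\Lambda(\eta(\ga)=1)=w(\ga)\mu^\Lambda(O_\ga)\le Cw(\ga)\mu^\Lambda(G_\ga)$, we obtain
\begin{equation}\label{tail}
\mu^\Lambda(x\hbox{ belongs to a contour of size}\ge k)\le Ce^{-c_0k}.
\end{equation}

\subsection{Factorization of partition functions}

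Write $\eta=\partial T$ with $T$ finite, and set $\sigma=-1$ on $T$ and $\sigma=+1$ elsewhere. Under $\mu^\Lambda$, $\sigma$ is a ferromagnetic Ising model on the finite graph obtained by contracting the edges outside $\Lambda$, with the infinite class fixed to $+1$. The FKG and Griffiths inequalities therefore apply. In particular $\mu^\Lambda(\sigma_u\sigma_v)\ge0$, so
\begin{equation}\label{half}
\mu^\Lambda(x\notin\eta)\ge1/2\qquad\hbox{for every edge }x .
\end{equation}

\begin{lemma}\label{ratio}
For all sets of edges $W$ and $W'$,
\[
\Bigl|\log\frac{Z(\Lambda\setminus(W\cup W'))\,Z(\Lambda)}{Z(\Lambda\setminus W)\,Z(\Lambda\setminus W')}\Bigr|\le C\sum_{x\in W\cap\Lambda}e^{-c\dist(x,W')}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{edge}
|\mu^\Lambda(x\notin\eta)-\mu^{\Lambda\setminus W'}(x\notin\eta)|\le Ce^{-c\dist(x,W')}.
\end{equation}
Let $K$ be the set of endpoints of $W'$. Conditioning either measure on $\sigma|_K=+1$ gives the same measure $\nu^+$. Let $\nu$ be either measure, let $u$ be an endpoint of $x$, and let $M$ be the union of the minus clusters meeting $K$. Given $M$, the spins outside $M$ have the same law as under $\nu$ conditioned to be $+1$ on $K$, on $M$ and on the neighbours of $M$. By FKG this law dominates $\nu^+$, and $\nu^+$ dominates $\nu$. Hence
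\[
0\le\nu^+(\sigma_u=1)-\nu(\sigma_u=1)\le\nu(u\in M).
\]
Each contour is the boundary of a finite set, its interior, and $T$ is the symmetric difference of the interiors of the contours present. So if $u\in M$, the interior of some contour $\ga$ of $\eta$ contains $u$. It then contains the whole minus cluster of $u$, and hence a site of $K$. Thus $|\ga|\ge c\dist(x,W')$ and $\dist(x,\ga)\le C|\ga|$. By \eqref{tail}, $\nu(u\in M)\le Ce^{-c\dist(x,W')}$. A monotone coupling of $\nu$ and $\nu^+$ gives \eqref{edge}.

Now list $W\cap\Lambda$ as $x_1,x_2,\dots$ and let $\Lambda_i=\Lambda\setminus\{x_1,\dots,x_{i-1}\}$. Then $Z(\Lambda\setminus W)/Z(\Lambda)=\prod_i\mu^{\Lambda_i}(x_i\notin\eta)$, and likewise with $\Lambda\setminus W'$ in place of $\Lambda$. Compare the two products factor by factor, using \eqref{half} and \eqref{edge}.
\end{proof}

\subsection{Proof of R3, R4 and R5}

Let $W'=\Lambda\setminus\Lambda'$ and $s=\sum_{x\in\Upsilon}e^{-c\dist(x,W')}$, with $c$ small. Let $\zeta$ be the family of contours meeting $\Upsilon$. Call $\zeta$ tame if, for each $x\in\Upsilon$, any contour of $\zeta$ through $x$ has size at most $\dist(x,W')/2$. By \eqref{tail} this has $\mu^\Lambda$-probability at least $1-Cs$. A tame $\zeta$ lies in $\Lambda'$. The quotient of its probabilities under $\mu^{\Lambda'}$ and $\mu^\Lambda$ is the ratio in Lemma \ref{ratio}, with $W=\Upsilon\cup\overline\zeta$. Every edge of $W$ is within $\dist(x,W')/2$ of some $x\in\Upsilon$, so this ratio is at least $e^{-Cs}$. The two laws of $\zeta$ therefore differ by at most $Cs$ in total variation. This proves {\bf R3} for finite sets. It also shows that the laws of $\zeta$ are Cauchy in total variation as the volume increases, which gives the limits and the general case.

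For {\bf R4}, let $s=\sum_{x\in\Upsilon}e^{-c\dist(x,\Upsilon')}$ and condition on the family $\zeta'$ of contours meeting $\Upsilon'$. Outside an event of probability at most $C\sum_{y\in\Upsilon'}e^{-c_0\dist(y,\Upsilon)/2}\le Cs$, any contour through any $y\in\Upsilon'$ has size at most $\dist(y,\Upsilon)/2$. In that case $\zeta'$ misses $\Upsilon$, and $\dist(x,\Upsilon'\cup\overline{\zeta'})\ge\dist(x,\Upsilon')/2$ for $x\in\Upsilon$. The Markov property and {\bf R3} give $|\mu^\Lambda(f|\zeta')-\mu^\Lambda f|\le Cs\|f\|_\infty$. This proves {\bf R4} for finite $\Lambda$. It extends to infinite $\Lambda$ and finite $\Upsilon'$ by {\bf R3}, and then to infinite $\Upsilon'$ by martingale convergence.

By {\bf R3}, $\mu$ is translation invariant. By {\bf R4}, the strong mixing coefficients of the field $(\tau_vf)$ satisfy $\alpha_{k,\infty}(n)\le C_fk\,e^{-cn}$. The theorem of Bolthausen (1982) gives the conclusion of {\bf R5} for any centred stationary field with a moment of order $2+\delta$ such that $\sum_nn^{d-1}\alpha_{k,l}(n)<\infty$ for $k+l\le4$, $\alpha_{1,\infty}(n)=o(n^{-d})$, and $\sum_nn^{d-1}\alpha_{1,1}(n)^{\delta/(2+\delta)}<\infty$. All three conditions hold. \qed

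\section{Decay of entropy}\label{S4}

\subsection{Elementary facts}

For $a,b>0$ and real $s$,
\begin{gather}
(\sqrt a-\sqrt b)^2\le D(a|b),\qquad as\le D(a|b)+b(e^s-1),\label{D1}\\
\frac{(a-1)^2}{2\max\{a,1\}}\le D(a|1)\le(a-1)^2.\label{D2}
\end{gather}
We also use the standard facts $\Ent_\nu f=\min_b\nu[D(f|b)]$ and
\begin{equation}\label{var}
\nu(f\varphi)\le\Ent_\nu f+\nu f\,\log\nu(e^\varphi).
\end{equation}
The number $\Ent_\nu(f|\F)=\nu[D(f\,|\,\nu(f|\F))]$ decreases as $\F$ grows, and
\begin{equation}\label{chain}
\Ent_\nu f=\Ent_\nu\nu(f|\F)+\Ent_\nu(f|\F).
\end{equation}

Suppose that two discrete variables $X,Y$ satisfy $|\nu(x,y)-\nu(x)\nu(y)|\le\ep\,\nu(x)\nu(y)$ for all values $x,y$. Then
\begin{equation}\label{two}
(1-2\ep)\Ent_\nu f\le\Ent_\nu(f|X)+\Ent_\nu(f|Y).
\end{equation}
Indeed, let $\nu f=1$, $f_1=\nu(f|X)$ and $f_2=\nu(f|Y)$. By the inequalities of Jensen and Pinsker,
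\begin{align*}
\Ent_\nu f_1+\Ent_\nu f_2-\Ent_\nu f&=\nu[f\log(f_1f_2/f)]\le\nu[(f_1-1)(f_2-1)]\\
&\le\ep\,\nu|f_1-1|\;\nu|f_2-1|\le2\ep\Ent_\nu f ,
\end{align*}
which is \eqref{two} in view of \eqref{chain}.

\subsection{The entropy carried by long contours}

One long contour can meet two distant regions, so \eqref{two} does not apply to them directly. We first reveal the long contours, and must bound the cost of doing so. For positive $f$ set
\[
\nabla_\ga(\eta)=\eta(\ga)\,D\bigl(f(\eta)|f(\eta-\ga)\bigr),\qquad
J_\ga=\nabla_\ga+\eta(\ga)\sum_{v\in V(\ga)}\nabla_{\partial v}.
\]
A site is in the frontier of a bounded number of contours of $\eta$. Hence
\begin{equation}\label{J}
\sum_\ga J_\ga\le C\sum_\ga\nabla_\ga .
\end{equation}

\begin{lemma}\label{long}
Let $\LL$ be a set of contours in $\Lambda$, all of size at least $\ell$, and let $\F^\LL=\sigma(\eta(\ga):\ga\in\LL)$. Then
\[
\Ent_{\mu^\Lambda}\mu^\Lambda(f|\F^\LL)\le C\sum_{\ga\in\LL}\mu^\Lambda J_\ga+C|\Lambda|e^{-c\ell}\,\Ent_{\mu^\Lambda}f .
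\]
\end{lemma}

\begin{proof}
The claim is trivial if $C|\Lambda|e^{-c\ell}\ge1$. We may thus assume that $\ell$ is large and, by \eqref{tail}, that in every $\Lambda'\subset\Lambda$ the probability of seeing a contour of $\LL$ is at most $1/2$.

Group the contours of $\LL$ by their first edge $x$, in a fixed order, and their size $k$. Reveal the groups one at a time. Fix a group $\Gamma$, and let $\nu$ be $\mu^\Lambda$ conditioned on the state of the earlier groups. We will show that
\begin{equation}\label{group}
\Ent_\nu\nu(f|\F^\Gamma)\le C\sum_{\ga\in\Gamma}\nu J_\ga+Ce^{-c_0k/2}\Ent_\nu f .
\end{equation}
The average of $\Ent_\nu f$ over the conditioning is at most $\Ent_{\mu^\Lambda}f$. So the lemma follows from \eqref{chain} by summing \eqref{group} over $x\in\Lambda$ and $k\ge\ell$.

\smallskip\noindent\emph{Reduction to one contour.}
Normalize $\nu f=1$. Let $p_\ga=\nu(\eta(\ga)=1)=w(\ga)\nu(O_\ga)$, discard the $\ga$ with $p_\ga=0$, and let $a_\ga=\nu(f\,|\,\eta(\ga)=1)$. No contour of $\LL$ is a cube, so \eqref{G2} holds for $\nu$. With \eqref{G1} it gives $P:=\sum_{\ga\in\Gamma}p_\ga\le1/2$. If $\zeta$ is the revealed family and $\Lambda'=\Lambda\setminus\overline\zeta$, then by \eqref{half}
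\[
\nu(O_\ga)\ge\mu^{\Lambda'}(O_\ga)\;\mu^{\Lambda'\setminus\overline\ga}(\hbox{no contour of }\LL)\ge2^{-|\overline\ga|-1}.
\]
Therefore
\begin{equation}\label{loga}
\log a_\ga\le\log(1/p_\ga)\le Ck .
\end{equation}
At most one contour of $\Gamma$ is present. Let $b$ be the mean of $f$ given that none is, and let $\bar a=\sum p_\ga a_\ga/P$. Then $(1-P)(b-1)=-P(\bar a-1)$ and $P\max\{\bar a,1\}\le1$. By \eqref{D2} and convexity,
\[
(1-P)D(b|1)\le2P^2(\bar a-1)^2\le4P\,D(\bar a|1)\le4\sum p_\ga D(a_\ga|1).
\]
The left side of \eqref{group} is thus at most $5\sum_{\ga\in\Gamma}p_\ga D(a_\ga|1)$.

\smallskip\noindent\emph{The estimate for one contour.}
Fix $\ga\in\Gamma$ and drop it from $a_\ga$, $G_\ga$ and $\HH_\ga$. Let $\pi=\nu(\,\cdot\,|O_\ga)$ and $f^+(\eta)=f(\eta+\ga)$, so that $a=\pi f^+$. Put
\[
I_1=\pi[D(f^+|f)],\qquad I_2=\Ent_\pi(f^+|\HH),\qquad I_3=\pi[\one_G\,D(f|1)].
\]
We claim that
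\begin{equation}\label{one}
D(a|1)\le C\,(I_1+I_2+e^{c_0k/2}I_3).
\end{equation}

Suppose first that $a\ge e^4$. Let $s=\min\{\log a,\,c_0k/2\}\ge4$. From \eqref{D1} we have $f\le D(f|1)+2$, and then
\[
s\,\pi(f^+\one_G)\le I_1+e^s\pi(f\one_G)\le I_1+e^{c_0k/2}I_3+2a .
\]
Applying \eqref{var} conditionally on $\HH$, and using \eqref{G2},
\[
s\,\pi(f^+\one_{G^c})\le I_2+a\log(1+e^{s-c_0k})\le I_2+a .
\]
Adding, we get $(s-3)a\le I_1+I_2+e^{c_0k/2}I_3$. By \eqref{loga}, $D(a|1)\le a\log a\le C(s-3)a$, and \eqref{one} follows.

Suppose now that $a<e^4$. Let $g=\sqrt{f^+}-1$ and $m=\pi(g|\HH)$. Then $D(a|1)\le C(\sqrt a-1)^2\le C\pi(g^2)$. By \eqref{D1}, $\pi[(g-m)^2]\le I_2$ and $\pi(g^2\one_G)\le2I_1+2I_3$. Since $\pi(G|\HH)\ge1/2$,
\[
\pi(m^2)\le2\pi(m^2\one_G)\le4I_2+4\pi(g^2\one_G).
\]
Hence $\pi(g^2)\le8I_1+5I_2+8I_3$, and \eqref{one} holds again.

\smallskip\noindent\emph{Summation.}
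First, $p_\ga I_1=\nu\nabla_\ga$. Second, given $\HH$ the cubes $\partial v$, $v\in V(\ga)$, are independent under $\pi$. Entropy is subadditive for product measures, and for a Bernoulli($p$) variable $\Ent\varphi\le p\,D(\varphi(1)|\varphi(0))$. Therefore $p_\ga I_2\le\nu[\eta(\ga)\sum_{v\in V(\ga)}\nabla_{\partial v}]$. Third, $p_\ga I_3=w(\ga)\,\nu[\one_{G_\ga}D(f|1)]$, and by \eqref{G1} the sum of these terms over $\Gamma$ is at most $Ce^{-c_0k}\Ent_\nu f$. Inserting the three bounds in \eqref{one} proves \eqref{group}.
\end{proof}

\subsection{Proof of E}

Identify edges with their midpoints, and let $\diam$ denote the sup-norm diameter. Let $L_n=(3/2)^{n/d}$. Say that $\Lambda$ is of \emph{class} $n$ if, after a translation and a permutation of the axes, it lies in $\prod_{i=1}^d[0,L_{n+i}]$. The weights
\[
b_n(\ga)=1+\sum_{m=0}^n\frac{\diam\ga}{L_{m+d}}\,\one\{L_{m+d}\ge\diam\ga\}
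\]
are bounded uniformly in $n$ and $\ga$. We prove by induction that
\begin{equation}\label{ind}
\Ent_{\mu^\Lambda}f\le K_n\sum_\ga b_n(\ga)\,\mu^\Lambda J_\ga\qquad\hbox{for $\Lambda$ of class $n$,}
\end{equation}
with $\sup_nK_n<\infty$. In view of \eqref{J}, this gives \eqref{E}.

For any fixed $n_0$, \eqref{ind} holds with some $K_{n_0}$. Indeed there are finitely many $\Lambda$ up to translation, each finite irreducible reversible chain satisfies a logarithmic Sobolev inequality, and $(\sqrt a-\sqrt b)^2\le D(a|b)$. We take $n_0$ and $K_{n_0}$ large.

Let $n>n_0$ and $L=L_{n+d}$, and let $h\in[0,L]$ be the last coordinate. Put $\ell=\lceil\sqrt L\,\rceil$ and $s=\lfloor L/(9\ell)\rfloor$. There are $s$ disjoint strips $\Sigma=\{a<h<a+3\ell\}$ inside $\{L/3<h<2L/3\}$. Fix one. Let $U$ and $U'$ be the parts of $\Lambda$ below and above it, and let $\LL$ be the set of contours in $\Lambda$ of size at least $\ell$ that meet $\Sigma$. Write $\ep=CL^de^{-c\ell}$.

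Condition on the family $\zeta$ of contours of $\LL$ that are present, and let $\Lambda'=\Lambda\setminus\overline\zeta$. Let $X$ and $Y$ be the families of remaining contours that meet $U$ and $U'$ respectively. Then
\[
W=U\cup\overline X\subset\{h\le a+\ell\},\qquad W'=U'\cup\overline Y\subset\{h\ge a+2\ell\}.
\]
The joint law of $(X,Y)$ divided by the product of its marginals is the ratio of Lemma \ref{ratio} for $\Lambda'$, except that the four partition functions omit the contours of $\LL$. By \eqref{tail} the omission changes each of them by a factor $1-O(L^de^{-c_0\ell})$. So this quotient lies in $[1-\ep,1+\ep]$, and \eqref{two} applies conditionally on $\F^\LL$. Using \eqref{chain}, Lemma \ref{long} and the monotonicity of $\Ent(f|\,\cdot\,)$, we find
\[
(1-C\ep)\Ent_{\mu^\Lambda}f\le C\sum_{\ga\in\LL}\mu^\Lambda J_\ga+\Ent_{\mu^\Lambda}(f|\F_U)+\Ent_{\mu^\Lambda}(f|\F_{U'}).
\]
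Since $2L/3=L_n$, all subsets of $\Lambda\setminus U$ and of $\Lambda\setminus U'$ are of class $n-1$. By the Markov property and the induction hypothesis, the last two terms add up to at most
\[
K_{n-1}\sum_\ga b_{n-1}(\ga)\,\bigl(1+\one\{\ga\subset\Sigma\}\bigr)\,\mu^\Lambda J_\ga .
\]
Here we used that freezing some contours only removes nonnegative terms from $J_\ga$.

Now average over the $s$ strips. A contour lies inside at most one strip and meets at most $2+\diam\ga/(3\ell)$ of them. The coefficient of $\mu^\Lambda J_\ga$ becomes at most
\[
K_{n-1}\Bigl(1+\frac1s\Bigr)b_{n-1}(\ga)+C\Bigl(\frac{\diam\ga}L+\frac1s\Bigr)\le K_{n-1}\Bigl(1+\frac2s\Bigr)b_n(\ga),
\]
because $K_{n-1}\ge C$ and $\diam\ga\le L$. We can therefore take $K_n=K_{n-1}(1+2/s)/(1-C\ep)$. Both $1/s$ and $\ep$ are summable in $n$, so $K_n$ stays bounded. This proves \eqref{E}.

Taking $f=1+tg$ in \eqref{E} and letting $t\to0$ gives the spectral gap. Since $D(a|b)\le(a-b)\log(a/b)$, we also get $\Ent_{\mu^\Lambda}f\le-C\mu^\Lambda(f\,A^\Lambda\log f)$. So the relative entropy of $\delta_\xi S^\Lambda(t)$ with respect to $\mu^\Lambda$ decays at exponential rate $c$. Its initial value is $-\log\mu^\Lambda(\xi)\le(\be+\log2)|\Lambda|$, and Pinsker's inequality gives \eqref{TV}. \qed

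\section{Uniqueness and exponential convergence}\label{S5}

In this section $\la_\be<\infty$, so that $\be\ge\be_P$. The case $\be=\be_P$ is allowed.

\subsection{Cylinders and chains}

We recall the construction of Fern\'andez, Ferrari and Garcia (1998, 2001). Each contour $\ga$ attempts to be born at the times of a Poisson process of rate $w(\ga)$. Each attempt, and each contour of the initial configuration, carries an independent exponential lifetime of mean one. An attempt together with its lifetime is a \emph{cylinder} with basis $\ga$. It is \emph{kept} if $\ga\subset\Lambda$ and $\ga$ is compatible with the contours present just before its birth.

A \emph{chain} of length $n$ from $\Upsilon$ is a sequence of cylinders born in $[0,t]$ at decreasing times, whose bases satisfy $\ga_1\cap\Upsilon\ne\emptyset$ and $\ga_{i+1}\not\sim\ga_i$. Since $\sum_{\theta\not\sim\ga}|\theta|w(\theta)\le C|\ga|$,
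\begin{equation}\label{chains}
\E\,\#\{\hbox{chains of length $n$ from }\Upsilon\}\le|\Upsilon|\,(Ct)^n/n!\,.
\end{equation}
For finite $\Upsilon$ there are thus finitely many chains, and their cylinders can be examined in order of birth. This defines $\eta_t$. The same construction works if births at time $s$ are restricted to a deterministic set $\Lambda(s)$ that is nonincreasing in $s$. We need this extension below.

\subsection{Long contours die out}

Let $q(k,t)$ be the supremum of
\[
\P\bigl(x\hbox{ belongs to a contour of $\eta_s$ of size}\ge k\hbox{ for some }s\in[u,u+1]\bigr)
\]
over $u\ge t$, edges $x$, initial configurations and nonincreasing families $\Lambda(\cdot)$.

\begin{lemma}\label{dyn}
For $t\ge4^{d+1}$ and $k\ge t^{d+1}$, we have $q(k,t)\le Ce^{-ct}+C(t^d/k)^{d+1}$.
\end{lemma}

\begin{proof}
It suffices to show that, for $t\ge4$ and $1\le M\le k$,
\begin{equation}\label{rec}
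q(k,t)\le e^{-t/2}+Ce^{-cM}+\frac Ck\,q(k/M,\,t/4),
\end{equation}
and to iterate $d+1$ times with $M$ equal to the initial value of $t$.

At time $u/2$ at most one contour contains $x$, and it survives until time $u$ with probability $e^{-u/2}$. The expected number of contours through $x$ of size at least $k$ that are born later, and are present during $[u,u+1]$, is at most
\begin{equation}\label{births}
2\sup_{s\ge t/2}\ \sum_{\ga\ni x,\ |\ga|\ge k}w(\ga)\,\P\bigl(\ga\subset\Lambda(s)\setminus\overline{\eta_s}\bigr).
\end{equation}
Let $h\le1$ be a small constant, chosen below. Let $p>0$ be the probability that a given cube is the basis of a cylinder born in $(s-h,s]$ and alive at time $s$. Put $\delta=p/4$. By Proposition \ref{count}, the contours that are $\delta$-confined in $\Lambda(s)\setminus\overline{\eta_s}$ contribute at most $Ce^{-ck}$ to \eqref{births}. The weights in \eqref{births} add up to at most $\la_\be/k$. So \eqref{rec} follows once we show, for each $\ga$ with $n:=|V(\ga)|\ge\ep_0k$, that
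\begin{equation}\label{unconf}
\P\bigl(\#\{v\in V(\ga):\partial v\not\subset\Lambda(s)\setminus\overline{\eta_s}\}<\delta n\bigr)\le Ce^{-cM}+Cq(k/M,\,t/4).
\end{equation}

Let $I$ be the set of $v\in V(\ga)$ for which a cylinder with basis $\partial v$, kept or not, is born in $(s-h,s]$ and alive at time $s$. Then $|I|\ge pn/2$ except with probability $e^{-cn}$. Suppose that this holds, together with the event in \eqref{unconf}. Then at least half of the sites $v\in I$ satisfy $\partial v\subset\Lambda(s)\setminus\overline{\eta_s}$. The cylinder at such a site was blocked by a contour touched by $v$, and that contour died in $(s-h,s]$. So at least $|I|/4$ sites of $I$ have such a blocker of size less than $k/M$, or at least $|I|/4$ have one of size at least $k/M$.

In the second case at least $pn/8$ sites of $V(\ga)$ touch a contour of size at least $k/M$ that is present during $(s-h,s]$. By Markov's inequality this has probability at most $Cq(k/M,t/4)$.

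In the first case $\sum_\theta|B(\theta)\cap I|\ge|I|/4$. Here $\theta$ has size less than $k/M$, and runs over the contours of $\eta_{s-h}$ that die by time $s$ and over the cylinders that are born and die within $(s-h,s]$. Given $\eta_{s-h}$ and $I$, the sum is a combination of independent Bernoulli and Poisson variables with coefficients at most $Ck/M$. Its mean is at most $Ch|I|$, with $C$ independent of $h$. Choose $h$ so that this is at most $|I|/8$. Chernoff's bound then gives probability at most $e^{-c|I|M/k}\le e^{-cM}$. This proves \eqref{unconf}.
\end{proof}

\subsection{Proof of R1 and R2}

We may assume that $\Upsilon\subset\Lambda$ is finite and that $t$ is large. By \eqref{chains} we can choose $n=\lceil Ct\rceil$ so that a chain of length $n$ from $\Upsilon$ exists with probability at most $|\Upsilon|e^{-t}$. Let $k=e^{\ep t}$, with $\ep>0$ small, and let
\[
\Lambda_t=\{x\in\Lambda:\dist(x,\Upsilon)\le nk\},\qquad\hbox{so that}\quad|\Lambda_t|\le C|\Upsilon|(tk)^d .
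\]
Let $\eta$ be the network in $\Lambda$ started from $\xi$. Let $\eta'$ use the same cylinders and initial condition, but with births restricted to $\Lambda_t$ after time $t/3$.

Call a cylinder discrepant if it is kept in exactly one of the two processes. It is then born after time $t/3$. If its basis lies in $\Lambda_t$, it is incompatible with an earlier discrepant cylinder. Outside an event of probability $Ct|\Lambda_t|\,q(k,t/3)$, neither process has a contour of size at least $k$ meeting $\Lambda_t$ during $[t/3,t]$. In that case, if $f(\eta_t)\ne f(\eta'_t)$, we can follow discrepant cylinders backwards from $\Upsilon$ for $n$ steps without leaving $\Lambda_t$. This produces a chain of length $n$. Hence
\[
\P\bigl(f(\eta_t)\ne f(\eta'_t)\bigr)\le|\Upsilon|e^{-t}+Ct|\Lambda_t|\,q(k,t/3).
\]
The contours of $\eta'_{t/3}$ that meet $\overline{\Lambda_t}$ all die by time $2t/3$, except with probability $C|\Lambda_t|e^{-t/3}$. If they do, then from time $2t/3$ on the part of $\eta'$ inside $\Lambda_t$ evolves with generator $A^{\Lambda_t}$ and determines $f$. By \eqref{TV} and {\bf R3},
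\[
|\E f(\eta'_t)-\mu^\Lambda f|\le C\|f\|_\infty\bigl(|\Lambda_t|e^{-t/3}+|\Lambda_t|^{1/2}e^{-ct}+|\Upsilon|e^{-cnk}\bigr).
\]
By Lemma \ref{dyn}, the total error is at most $C\|f\|_\infty|\Upsilon|\,t^C(k^de^{-ct}+k^{-1})$, with $c$ independent of $\ep$. Taking $\ep=c/(d+1)$ proves {\bf R2}.

For {\bf R1}, let $f,g$ be bounded with finite support, and let finite sets $\Lambda^{(m)}$ increase to $\Lambda$. The chains from the support of $f$ are finitely many and do not depend on the initial configuration. It follows that $S^\Lambda(t)f$ is a uniform limit of functions with finite support, and that $S^{\Lambda^{(m)}}(t)f-S^\Lambda(t)f\to0$ uniformly on $\X(\Lambda^{(m)})$. By {\bf R3}, reversibility in $\Lambda^{(m)}$ passes to the limit:
\[
\mu^\Lambda(g\,S^\Lambda(t)f)=\mu^\Lambda(f\,S^\Lambda(t)g).
\]
Thus $\mu^\Lambda$ is reversible, hence invariant. Uniqueness follows from {\bf R2}. \qed

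\section{Surgery on contours}\label{S6}

It remains to prove Proposition \ref{count} and {\bf N}. In this section $C$ depends only on $d$, and $Q(z,r)=z+[-r,r]^d$.

\subsection{Flips}

Let $\omega$ be a finite closed set. Its components are contours. To \emph{flip} a site $v$ is to replace $\omega$ by $\omega\sd\partial v$. The flip is \emph{joining} if the edges of the new set that are sides of squares at $v$ all lie in one component. A joining flip replaces the components touched by $v$ by a single one and leaves the others unchanged. (In our applications the new set always has an edge at $v$.) A \emph{contact} is a site that touches at least two components.

\begin{lemma}\label{flip}
\begin{itemize}
\item[(i)] If $\omega$ has at most one edge at $v$, the flip of $v$ is joining. This is the case if $v$ has a neighbour $v'$ such that no square containing $v$ and $v'$ has a side in $\omega$.
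\item[(ii)] If $v$ is a contact and $\omega$ has no two perpendicular edges at $v$, the flip of $v$ is joining.
\item[(iii)] Within two lattice steps of any contact there is a contact whose flip is joining.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) and (ii), after the flip each square at $v$ has a side at $v$ in the new set. The new edges at $v$ are connected as soon as two of them are perpendicular. The only exception is when $d=2$ and $\omega$ has two opposite edges at $v$. If $v$ is a contact, these lie in different components. Each component is a connected even subgraph of the dual lattice, and so remains connected when one edge is deleted. The new edges then join the two. For the second sentence of (i), note that only the edge opposite to $vv'$ can belong to $\omega$.

For (iii), call a contact \emph{stuck} if its flip is not joining. For perpendicular unit vectors $i,j$, let $[u;i,j]$ be the square with corners $u$, $u+i$, $u+j$, $u+i+j$. Its \emph{far} sides are the two not containing $u$. Let $u$ be stuck. By (ii), $\omega$ has two perpendicular edges at $u$, so all its edges at $u$ lie in one component $\ga$. Suppose that $[u;i,j]$ has a side in another component $\theta$. We claim that
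\begin{equation}\label{stuck}
\hbox{both far sides of $[u;i,j]$ are in $\theta$, and all sides of $[u;-i,-j]$ are in $\ga$.}
\end{equation}
The sides of $[u;i,j]$ at $u$ are absent because $\theta\ne\ga$, and parity gives the first statement. After the flip these two sides are present, so the new edges at $u$ lie in one component $\ga'$. The flip can then fail to be joining only at a square $[u;k,l]$ with all four sides in $\omega$, whose far sides are not in $\ga'$.

Suppose that $k\notin\{-i,-j\}$ for such a square, so that $k$ is perpendicular to $i$ and $j$. The edge $\{u+i,u+i+k\}$ is absent, since it is adjacent to edges of both $\ga$ and $\theta$. By parity in $[u;i,k]$, the edge $\{u+k,u+k+i\}$ is present. Similarly $\{u+k,u+k+j\}$ is present. Both lie in $\ga'$. One of them is perpendicular to $l$, and hence adjacent to the far side $\{u+k,u+k+l\}$. This is a contradiction. The same argument applies to $l$. So the failing square is $[u;-i,-j]$, which proves \eqref{stuck}.

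Write $(a,b)$ for $u+ai+bj$. By \eqref{stuck}, $(1,0)$ is a contact: it has an edge in $\theta$, and $[(1,0);-i,-j]$ has a side in $\ga$. If it is stuck, \eqref{stuck} applied there gives $\{(0,-1),(1,-1)\}\in\ga$ and $\{(1,0),(2,0)\}\in\theta$. So $(1,-1)$ is a contact. If it is stuck too, \eqref{stuck} gives $\{(0,-1),(0,-2)\}\in\ga$. After the flip of $u$, the edges
\[
\{(0,0),(1,0)\},\quad\{(0,-1),(1,-1)\},\quad\{(0,-1),(0,-2)\},\quad\{(0,-1),(-1,-1)\}
\]
are then present and consecutively adjacent. So the far sides of $[u;-i,-j]$ lie in $\ga'$, a contradiction. Hence one of $u$, $(1,0)$, $(1,-1)$ is a contact that is not stuck.
\end{proof}

\begin{lemma}\label{connect}
Let $\omega$ have $n\ge1$ components, each touched by a site of a finite connected set $Y\subset\Z^d$. There are a connected set $Y'\supset Y$ with $|Y'|\le|Y|+2n$ and a set $T\subset Y'$ such that $\omega\sd\partial T$ is a contour touched by a site of $Y'$.
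\end{lemma}

\begin{proof}
Let $n\ge2$. Take a shortest path $u_0,\dots,u_s$ in $Y$ whose ends touch different components. If $s\ge1$, minimality implies that $u_0$ touches only one component, and that no square containing $u_0$ and $u_1$ has a side in $\omega$. Flip $u_0$. By Lemma \ref{flip}(i) the number of components is unchanged, and the modified component is now touched by $u_1$. Repeating this, we obtain a contact in $Y$. By Lemma \ref{flip}(iii), after adding at most two sites to $Y$, one more flip in $Y$ lowers the number of components. Each component is still touched by $Y$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{hole}
There is $r=r(d)\ge2$ with the following property. If $z\in B(\ga)$ and some edge of $\ga$ has no endpoint in $Q(z,r)$, then for some $T\subset Q(z,r)$ the set $\ga\sd\partial T$ is a contour whose frontier meets $Q(z,r)$.
\end{lemma}

\begin{proof}
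Write $\ga=\partial T_0$. Let $Q=Q(z,L)$, $Y=Q\setminus Q(z,L-1)$ and $\omega=\partial(T_0\setminus Q)$, which is nonempty if $r\ge L$. No edge of $\omega$ has both endpoints in $Q$. So a component of $\omega$ not touched by $Y$ is not touched by $Q$. It would then be a component of $\ga$, hence equal to $\ga$, contrary to $z\in B(\ga)$. Thus $Y$ touches every component, and there are at most $CL^{d-1}$ of them.

Lemma \ref{connect} produces a contour $\ga'$ by flips in a connected set $Y'\supset Y$ of size at most $CL^{d-1}$. If $L=L(d)$ is large, there is $v$ with $Q(v,1)\subset Q\setminus Y'$, and this $v$ does not touch $\ga'$. Some site of $Y'$ does. Take $r=L+CL^{d-1}$. A path in $Q(z,r)$ between these two sites meets $F(\ga')$.
\end{proof}

\subsection{Proof of Proposition \ref{count}}

We may assume that $k$ is large. Let $\Gamma$ be a family of contours of size $k$ through $x$, let $\ep\le1$, and put $j=\lceil\ep k\rceil$. Suppose that each $\ga\in\Gamma$ has a set of at least $ak$ marked sites. Suppose also that each $j$-subset $S$ of these yields a contour $\ga'\ni x$ of size at most $k+Cj$, and that the map $(\ga,S)\mapsto\ga'$ is at most $C^j$-to-one. The number of contours through $x$ of size at most $m$ is bounded by $C_\ep e^{(\be_P+\ep)m}$. Hence $|\Gamma|\,(ak/j)^j\le C_\ep C^je^{\be_Pk}$. If $\ep/a$ is smaller than a constant depending only on $d$, we conclude that
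\begin{equation}\label{multi}
|\Gamma|\le C_\ep\,e^{(\be_P-\ep)k}.
\end{equation}
We apply this to the two kinds of confined contours.

\smallskip\noindent\emph{Contours with $|V(\ga)|<\ep_0k$.}
Take $\ep=\ep_0$. Mark at least $ak$ sites of $B(\ga)$, with $a=a(d)$, at sup-distance more than $3r$ from each other and from $x$. Apply Lemma \ref{hole} successively at the sites of $S$. The modification at $z$ alters $B$ and $F$ only in $Q(z,r+2)$, so the modifications do not interfere. We have
\[
|F(\ga')|\le|F(\ga)|+Cj\le11^d\ep_0k+Cj\le Cj ,
\]
and each site of $S$ is within sup-distance $r$ of $F(\ga')$. Given $\ga'$ there are therefore at most $C^j$ choices of $S$, and then at most $C^j$ choices of $\ga$. So \eqref{multi} holds if $\ep_0=\ep_0(d)$ is small. This fixes $\ep_0$.

\smallskip\noindent\emph{The other confined contours.}
Such a contour $\ga\subset\Lambda$ has at least $\delta\ep_0k$ sites $v\in V(\ga)$ with $\partial v\not\subset\Lambda$. Mark those at sup-distance more than $3$ from $x$; we can take $a=\delta\ep_0/2$. For a marked $v$, choose a neighbour $u\in B(\ga)$. By Lemma \ref{flip}(i), flipping $u$ gives a contour. It has exactly one edge at $v$, so flipping $v$ as well gives another contour. Each edge of $\partial v$ lies in one of these two. We select one that has an edge at $v$ outside $\Lambda$.

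Do this for every $v\in S$. The modifications do not interfere, because the sites of $V(\ga)$ are at least $6$ apart. The result $\ga'$ has at most $Cj$ edges outside $\Lambda$, and each site of $S$ is an endpoint of one of them. So the map is at most $C^j$-to-one, and \eqref{multi} holds for some $\ep=\ep(d,\delta)>0$. \qed

\subsection{Proof of N}

Let $\be<\be_P$. With $|\cdot|$ the Euclidean norm, put
\[
\rho(\ga)=\min\{|v|:v\in B(\ga)\},\qquad R_n(\eta)=\sum_{\ga:\ \rho(\ga)<n}w(\ga)\one_{O_\ga}(\eta).
\]
We first show that a contour entering a large empty ball is likely to come near its centre. More precisely, there is $n_0=n_0(d,\be)$ such that, for $n>n_0$,
\begin{equation}\label{deep}
R_n(\eta)\le2R_{n_0}(\eta)\qquad\hbox{if $R_n(\eta)<\infty$ and all contours of $\eta$ have $\rho\ge n$.}
\end{equation}

Let $a_k$ be the number of translation classes of contours of size $k$, so that $\limsup k^{-1}\log a_k=\be_P$. We fix $k$ below, and then take $n_0$ large compared with $k^2$.

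Let $\ga$ be compatible with $\eta$, with $n_0\le\rho(\ga)<n$. Choose $u\in B(\ga)$ with $|u|=\rho(\ga)$, and a signed coordinate vector $i$ with $u\cdot i\le-|u|/\sqrt d$. In each of the $a_k$ classes choose a translate $\theta$ such that $u+2i$ belongs to $B(\theta)$ and maximizes $v\mapsto v\cdot u$ there. For $v\in B(\theta)$,
\[
|v|^2=|u|^2+2(v-u)\cdot u+|v-u|^2\le|u|^2-4n_0/\sqrt d+Ck^2<|u|^2 .
\]
So $B(\theta)$ and $B(\ga)$ are disjoint, and $u+i$ belongs to neither. In $\ga\cup\theta$ flip $u$ and $u+2i$. By Lemma \ref{flip}(i) there are still two components. They have one edge each at $u+i$, and these edges are opposite. Flip $u+i$. By Lemma \ref{flip}(ii) the result
\[
\ga'=(\ga\cup\theta)\sd\partial\{u,\,u+i,\,u+2i\}
\]
is a contour, of size at most $|\ga|+k+6d$. It is compatible with $\eta$, because each added edge has an endpoint of norm less than $n$.

We have $\rho(\ga')<\rho(\ga)$, so any site of $B(\ga')$ closest to the origin is within distance $Ck$ of $u$. Given $\ga'$ there are thus at most $Ck^d$ choices of $(u,i)$, and these determine $(\ga,\theta)$. Hence
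\[
R_n(\eta)\ge\frac{a_k\,e^{-\be(k+6d)}}{Ck^d}\,\bigl(R_n(\eta)-R_{n_0}(\eta)\bigr).
\]
As $\be<\be_P$, we can fix $k$ so that the fraction is at least $2$. This proves \eqref{deep}.

Suppose now that a process as in {\bf N} exists. The number of births of $\ga$ up to time $t$ is $\int_0^t(1-\eta_{s-}(\ga))\,d\eta_s(\ga)$, so its compensator is $\int_0^tw(\ga)\one_{O_\ga}(\eta_s)\,ds$. The contours with $\rho<n$ all meet a fixed finite set of edges. At most $C_n$ of them, say, are present at once. Summing the expectations of the martingales over these contours gives
\[
m_n(t):=\E\int_0^tR_n(\eta_s)\,ds\le C_n(1+t)<\infty .
\]
Let $T_n$ be the first time a contour with $\rho<n$ is born. By \eqref{deep} and optional stopping,
\[
2m_{n_0}(t)\ge\E\int_0^{t\wedge T_n}R_n(\eta_s)\,ds\ge\P(T_n\le t).
\]
Before $T_n$ every cube $\partial v$ with $|v|<n$ can be added. So the middle term is also at least $c\,t\,n^d\,\P(T_n>t)$, and therefore $\P(T_n>t)\to0$ as $n\to\infty$. We conclude that $m_{n_0}(t)\ge1/2$ for every $t>0$. But $m_{n_0}(t)\to0$ as $t\to0$, by dominated convergence. This contradiction proves {\bf N}. \qed

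\section*{References}
\begingroup\small\parindent0pt\parskip4pt

Bolthausen, E. (1982). On the central limit theorem for stationary mixing random fields. \emph{Ann. Probab.} {\bf 10}, 1047--1050.

Cesi, F. (2001). Quasi-factorization of the entropy and logarithmic Sobolev inequalities for Gibbs random fields. \emph{Probab. Theory Related Fields} {\bf 120}, 569--584.

Chen, Z., Galanis, A., Goldberg, L. A., Perkins, W., Stewart, J. and Vigoda, E. (2019). Fast algorithms at low temperatures via Markov chains. arXiv:1901.06653.

Dai Pra, P., Paganoni, A. M. and Posta, G. (2002). Entropy inequalities for unbounded spin systems. \emph{Ann. Probab.} {\bf 30}, 1959--1976.

Duminil-Copin, H., Goswami, S. and Raoufi, A. (2020). Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature. \emph{Comm. Math. Phys.} {\bf 374}, 891--921.

Fern\'andez, R., Ferrari, P. A. and Garcia, N. L. (1998). Measures on contour, polymer or animal models. A probabilistic approach. arXiv:math/9804031.

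Fern\'andez, R., Ferrari, P. A. and Garcia, N. L. (2001). Loss network representation of Peierls contours. \emph{Ann. Probab.} {\bf 29}, 902--937. arXiv:math/9806131.

Friedrich, T., G\"obel, A., Krejca, M. S. and Pappik, M. (2020). Polymer dynamics via cliques: new conditions for approximations. arXiv:2007.08293.

G\"obel, A., Jenssen, M., Michelen, M., Pappik, M., Perkins, W. and Schiller, L. (2026). Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009.

Kesten, H. (1963). On the number of self-avoiding walks. \emph{J. Math. Phys.} {\bf 4}, 960--969.

Kondratiev, Y., Kuna, T. and Ohlerich, N. (2013). Spectral gap for Glauber type dynamics for a special class of potentials. \emph{Electron. J. Probab.} {\bf 18}.

Madras, N. (1999). A pattern theorem for lattice clusters. arXiv:math/9902161.

Stroock, D. W. and Zegarlinski, B. (1992). The logarithmic Sobolev inequality for discrete spin systems on a lattice. \emph{Comm. Math. Phys.} {\bf 149}, 175--193.

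Taggi, L. (2018). Shifted critical threshold in the loop $O(n)$ model at arbitrary small $n$. arXiv:1806.09360.

Wu, L. (2000). A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields} {\bf 118}, 427--438.

\endgroup
\end{document}
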